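\documentclass[onecolumn,amsmath,amssymb,aps,pre]{revtex4-2}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb E}
\newcommand{\cE}{\mathcal E}
\newcommand{\Rn}{\mathcal R_{\mathrm{norm}}}
\newcommand{\sP}{\sigma_{\mathrm P}}
\newcommand{\bP}{\beta_{\mathrm P}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Poi}{Poi}

\begin{document}

\title{Universal Transport Laws for Networks from Hyperuniform and Poisson Point Patterns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hyperuniform point patterns have unusually small density fluctuations at large scales. Simulations with a few hundred nodes suggest that hyperuniform-point-pattern-induced (HuPPI) networks often have better transport properties than Poisson-point-pattern-induced (PoPPI) networks, with Delaunay networks as an exception for total effective resistance (TER). We prove a transport advantage in the large-network limit and determine its size. For Gabriel, Delaunay, Delaunay-centroidal, and Voronoi networks with $n$ nodes, we show that the TER is asymptotic to $n^2\ln n/(4\pi\sigma)$, where $\sigma$ is an effective conductivity. For uniformly randomized lattices with a large integer disorder strength $a$, the limiting ratio of the HuPPI and PoPPI TERs is $1-1/(4a^2)+o(a^{-2})$. This law holds for all four network-generation methods, including the Delaunay method. The corresponding ratio of random-walk mixing times is $1-5/(8a^2)+o(a^{-2})$ for the first three methods, whereas the mean mixing time of a Voronoi network is infinite. For a family of patterns with a tunable number variance $v$ per unit area, both corrections are multiplied by $1-v$.
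\end{abstract}

\maketitle

\section{Introduction}

The arrangement of the nodes of a spatial network constrains how well it carries a current or spreads a diffusing substance~\cite{Barthelemy}. Hyperuniform arrangements~\cite{TS,Torquato} are attractive for design because they combine disorder with large-scale uniformity. Computations have linked them to nearly optimal conductivities~\cite{TC}, low percolation thresholds~\cite{WangPerc}, and homogeneous relaxation times~\cite{WangDiff}.

The closest work to ours is by Raj \emph{et al.}~\cite{Raj}, who introduced \emph{hyperuniform-point-pattern-induced (HuPPI)} and \emph{Poisson-point-pattern-induced (PoPPI)} networks. They simulated transport on networks with a few hundred nodes, using uniformly randomized lattices (URLs) with disorder strength $a\le2$. Their HuPPI networks had a smaller mean total effective resistance (TER) for the Gabriel, Delaunay-centroidal, and Voronoi methods, but a larger one for the Delaunay method. Mean mixing times were shorter except for the Voronoi method. They also observed that the TER scales approximately as $n^2\ln n$. Related studies have examined how resistance responds to local topological changes~\cite{WMN} and have fitted models of resistance in random geometric graphs~\cite{RM}.

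Rigorous logarithmic asymptotics are known for toroidal lattices~\cite{RFF} and for random conductances on $\mathbb Z^2$~\cite{ADS}. There is a qualitative homogenization theory for networks on point processes~\cite{Rousselle,Faggionato} and a quantitative one for fixed-radius Poisson networks~\cite{AV}. Homogenized coefficients of several continuum models are known to depend smoothly on a Poisson intensity~\cite{DG,GGMN}. These results do not compare HuPPI and PoPPI networks, and we know of no earlier proof of such a comparison.

We establish three results. First, the normalized TER converges for all four methods and every $a>0$. Second, for large integer $a$, its limit is smaller for HuPPI networks than for PoPPI networks by the relative amount $1/(4a^2)+o(a^{-2})$, \emph{for all four methods}. Third, the relative reduction in mixing time is $5/(8a^2)+o(a^{-2})$ for the Gabriel, Delaunay, and Delaunay-centroidal methods, and the mean Voronoi mixing time is infinite.

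We adapt several established techniques. These are the routing of lattice paths through a random network~\cite{Rousselle}, hole filling~\cite{Widman}, concentration estimates for correctors~\cite{GO}, compactness arguments for regularity~\cite{AL}, and expansions in inserted points~\cite{DG,GGMN}. The step that yields universal coefficients is to identify the response to two inserted points with the response to a weak, macroscopic increase in density. Scaling then determines that response.

In Secs.~\ref{sec:HU} and~\ref{sec:Methods}, we define the patterns, networks, and measures. We state our theorems in Sec.~\ref{sec:Global}. We develop geometric and homogenization estimates in Sec.~\ref{sec:Local}, analyze point insertions in Sec.~\ref{sec:Insert}, and prove the theorems in Sec.~\ref{sec:Proofs}. We discuss their scope in Sec.~\ref{sec:Conc}.

\section{Hyperuniformity}\label{sec:HU}

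A planar pattern is \emph{hyperuniform} if the variance of the number of points in a disk of radius $R$ is $o(R^2)$. Let $Q=[-a/2,a/2]^2$, and fix a finitely supported distribution $\nu$ on $\{0,1,\ldots\}$ with mean $1$ and variance $v$. We build a \emph{cluster pattern} $\eta$ in two steps.
\begin{enumerate}
\item Independently for each site $z\in\mathbb Z^2$, draw a count $K_z$ from $\nu$.
\item Place $K_z$ independent uniform points in $z+Q$.
\end{enumerate}
The case $v=0$ is the URL, which is class-I hyperuniform~\cite{KKT}. For integer $a$, the mean density is constant, and independence gives
\begin{equation}
\operatorname{Var}\sum_{x\in\eta}f(x)=\int f^2+(v-1)\sum_z\Big(a^{-2}\int_{z+Q}f\Big)^2 .
\end{equation}
Thus $v$ is the limiting number variance per unit area. For integer $a$, replacing $\nu$ by the Poisson distribution $\Poi(1)$ gives exactly the homogeneous Poisson process.

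\section{Methods}\label{sec:Methods}

\subsection{Point-pattern generation}

We work on the torus $\mathbb R^2/L\mathbb Z^2$ for large integers $L\ge a$. HuPPI networks come from URLs. PoPPI networks come either from a unit-intensity Poisson process or from $L^2$ independent uniform points, and our results hold for both choices. The latter pattern is the URL with $a=L$.

For interpolation, we call a cluster pattern \emph{admissible} if its count distribution is
\begin{equation}
\nu_{t,s}=[\,t\nu+(1-t)\Poi(1)\,]*\Poi(s),\qquad t,s\in[0,1].
\end{equation}

\subsection{Network generation}

We apply four constructions to the periodic extension of a pattern.
\begin{enumerate}
\item The \textbf{Delaunay} network consists of the triangles with empty circumdisks.
\item The \textbf{Gabriel} network joins pairs of points with empty diametral disks.
\item The \textbf{Voronoi} network joins the circumcenters of adjacent Delaunay triangles.
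\item The \textbf{Delaunay-centroidal} network joins the centroids of adjacent Delaunay triangles.
\end{enumerate}
As in Ref.~\cite{Raj}, an edge $e$ of length $\ell_e$ has conductance $1/\ell_e$. On the exponentially unlikely event that there is an empty disk of radius $L/10$, we set all network quantities to $0$.

\subsection{Network analysis}

For a network $G$ with $n$ nodes and effective resistances $R_{pq}$, let
\begin{equation}
\mathcal R_{\mathrm{tot}}=\tfrac12\sum_{p,q}R_{pq},\qquad \Rn=\frac{\mathcal R_{\mathrm{tot}}}{n^2\ln n}.
\end{equation}
The discrete-time random walk chooses edges in proportion to their conductances. Denote its transition matrix by $\mathbf P$, its stationary distribution by $\boldsymbol\pi$, and the total node strength by $W=2\sum_e1/\ell_e$. The mixing time $\tau_{\mathrm{mix}}(\epsilon)$ is the first $t$ with $\max_p\|\mathbf P^t(p,\cdot)-\boldsymbol\pi\|_{\mathrm{TV}}\le\epsilon$.

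We regard edges as wires that are joined only at nodes. A function $h$ on $G$ is continuous and has a square-integrable derivative $h'$ along the wires. Integrating over one period, set
\begin{equation}
\cE(h_1,h_2)=\int_Gh_1'h_2',\qquad \|h\|^2=\cE(h,h).
\end{equation}
We write $\|h\|_B$ when we integrate only over a region $B$. A function is \emph{harmonic} in $B$ if it is $\cE$-orthogonal to all functions supported in $B$. Dual norms are taken over periodic $h$ with $\|h\|\le1$. By Dirichlet's principle, the dual norm of $h\mapsto h(p)-h(q)$ is $\sqrt{R_{pq}}$.

Let $u_i$ minimize the energy among functions for which $u_i-x_i$ is periodic. It is harmonic everywhere. We write
\begin{equation}
u=u_1,\qquad F(\eta)=\|u\|^2,\qquad \sigma_L=\E F/L^2,\qquad \beta_L=\E W/L^2 .
\end{equation}
Symmetry under quarter turns gives $\E\,\cE(u_i,u_j)=L^2\sigma_L\delta_{ij}$.

\subsection{Conventions}

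Let $\Lambda=\ln L$, and let $\square_z$ be the unit square centered at $z$. Constants $c,C$ may depend on $\nu$ and $\min(a,1)$, but are otherwise uniform in $a,t,s,L$. We write $A\lesssim B$, or $A=\tilde O(B)$, if $|A|\le\Lambda^CB$. We write $A\preceq B$ if $|A|\le C_\kappa L^\kappa B$ for every $\kappa>0$.

``Near'' means within distance $\Lambda^C$, and $[h](x)$ is the square root of the energy of $h$ near $x$. The radius may be larger on the right side of an inequality than on the left. In particular, $\sum_z[h](z)^2\lesssim\|h\|^2$. For a field $g$ on the torus, let $\|g\|_*^2=\sum_z\sup_{\square_z}|g|^2$. For a random variable, let $\|Z\|_m=(\E|Z|^m)^{1/m}$. An event is \emph{overwhelming} if its complement has probability smaller than every power of $1/L$.

\section{Calculations of global measures}\label{sec:Global}

\subsection{Total effective resistance}

\begin{theorem}\label{thm:limit}
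For each of the four methods and each cluster pattern with fixed $\nu$ and $a>0$, the limit $\sigma=\lim_L\sigma_L\in(0,\infty)$ exists and
\begin{equation}
\E\Big|\Rn-\frac1{4\pi\sigma}\Big|\le C\sqrt{\frac{\ln\ln L}{\ln L}} .
\end{equation}
The same holds for PoPPI networks, with a method-dependent constant $\sP$.
\end{theorem}

\begin{theorem}\label{thm:TER}
For each of the four methods and each $\kappa>0$, as $a\to\infty$ through the integers,
\begin{equation}\label{eq:main}
\frac{\sigma}{\sP}=1+\frac{1-v}{4a^2}+O(a^{-9/4+\kappa}).
\end{equation}
In particular,
\begin{equation}
\lim_{L\to\infty}\frac{\E\Rn^{\mathrm{HuPPI}}}{\E\Rn^{\mathrm{PoPPI}}}=1-\frac1{4a^2}+O(a^{-9/4+\kappa}),
\end{equation}
which is less than $1$ for all sufficiently large integers $a$.
\end{theorem}

\subsection{Random-walk mixing time}

Let $H_T$ be the kernel of $e^{T\Delta}$ on the unit torus. The function $T\mapsto\frac12\int|H_T-1|$ decreases continuously and strictly from $1$ to $0$. Let $T_\epsilon$ be the time at which it equals $\epsilon$.

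\begin{theorem}\label{thm:mix}
Fix $0<\epsilon<1/2$. Consider PoPPI networks or networks from cluster patterns with a fixed integer $a\ge2$.

(a) For the Gabriel, Delaunay, and Delaunay-centroidal methods, $\beta=\lim_L\beta_L\in(0,\infty)$ exists, and $\tau_{\mathrm{mix}}(\epsilon)/L^2\to T_\epsilon\beta/\sigma$ in probability. The ratio of this limit to its PoPPI value is
\begin{equation}\label{eq:mix}
1-\frac{5(1-v)}{8a^2}+O(a^{-9/4+\kappa})\qquad\text{for each }\kappa>0 .
\end{equation}

(b) For the Voronoi method, $\E\tau_{\mathrm{mix}}(\epsilon)=\infty$ for every sufficiently large $L$.
\end{theorem}

\section{Local geometry and homogenization}\label{sec:Local}

\subsection{Paths and edge lengths}

Fix a small $\ell_0>0$. A pattern is \emph{$k$-regular at $z$} if the disk $B(z,k)$ contains a point and no chain of $k$ distinct points with steps of length at most $\ell_0$ starts in $\square_z$. It is \emph{regular} if it is $\lceil\Lambda^6\rceil$-regular at every site.

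An admissible pattern misses a large disk of radius $k\le L/4$ with probability at most $e^{-ck^2}$. It is also a subset of an independent superposition of a Poisson process and boundedly many URLs. Its $k$-point correlation functions are therefore at most $C^k$, and the expected number of chains is at most $C^k(\pi\ell_0^2)^{k-1}$. For small $\ell_0$, we obtain
\begin{equation}\label{eq:reg}
\Pr(\text{not $k$-regular at }z)\le Ce^{-ck},\qquad k\le L/4 .
\end{equation}
Lengths, resistances, energies, and potential differences are always bounded by $(L+|\eta|)^C$. Irregular patterns thus contribute negligibly to their moments of order at most $\Lambda^4$, and we omit these contributions.

Let $p_z$ be the node closest to $z$. For each lattice bond $b=zz'$, let $\mathcal P_b$ be a shortest path from $p_z$ to $p_{z'}$, with ties broken lexicographically. Let $N_e$ count the paths that use $e$, and let $\mu$ be the length measure on $G$ weighted by $(1+N_e)^2$.

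\begin{lemma}\label{lem:geom}
There is a radius $r=\Lambda^C$ such that regular patterns have the following properties.

(a) Edges have length at most $r$, and $|p_z-z|\le r$. Nodes at distance $D$ are joined by a path of length at most $r(1+D)$ that stays within $r$ of the segment between them.

(b) The node $p_z$, the edges that meet $\square_z$, and their values of $N_e$ are determined by the points in $B(z,r)$.

(c) There are variables $k_z\lesssim1$, with uniformly exponential tails, such that $Ck_z^C$ bounds $\mu(\square_z)$, the numbers of nodes and edges that meet $\square_z$, the path distances of those nodes to $p_z$, and $\mu(\mathcal P_b)$ for the bonds at $z$.
\end{lemma}

\begin{proof}
In a region of $k$-regular sites, Delaunay circumradii are $O(k)$. Hence every location is within $O(k)$ of a node, edges have length $O(k)$, and each edge is determined by the points within $O(k)$ of it. A set of diameter $\ell_0$ has fewer than $k$ points. A disk of radius $O(k)$ thus has $O(k^3)$ points and, by planarity of the triangulation, $O(k^3)$ nodes and edges.

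Nodes $p,q$ at distance $O(k)$ are joined by a path of length $O(k^4)$. For Delaunay networks, follow the Voronoi cells along the segment $pq$. For the two dual networks, follow the triangles along a segment between the corresponding triangles. For Gabriel networks, we use a standard recursion. If $pq$ is not an edge, a point $y$ in its diametral disk satisfies $|p-y|^2+|y-q|^2\le|p-q|^2$. Iteration terminates because a periodic pattern has finitely many distances below any bound. After erasing loops, we have a path with $\sum\ell_e^2\le|p-q|^2$. It has $O(k^2)$ edges longer than $\ell_0$ and fewer than $k$ consecutive shorter edges, so its length is $O(k^3)$.

Taking $k=\lceil\Lambda^6\rceil$ and concatenating paths gives (a) and (b). For (c), let $k_z$ be the least integer $k\ge2$ such that every site $y$ is $\lceil k+|y-z|^{1/10}\rceil$-regular. Equation~\eqref{eq:reg} gives the tail bound. Edges and paths that originate at distance $D\ge Ck_z^{10}$ have size $O(D^{2/5})$, so they do not affect the listed quantities. The preceding estimates apply to all others with $k=O(k_z)$.
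\end{proof}

The square-lattice torus has a unit flow $\theta$ from $y$ to $z$ with $\sum_b\theta_b^2\le C\ln(2+|y-z|)$. Routing it along the paths $\mathcal P_b$ gives a flow with energy at most $\sum_b\theta_b^2\mu(\mathcal P_b)$. Thomson's principle and Lemma~\ref{lem:geom} imply
\begin{equation}\label{eq:route}
\E\sum_{p\in\square_y}R_{p\,p_z}\le C\ln(2+|y-z|),\qquad \osc h\lesssim\|h\|\quad\text{for periodic }h .
\end{equation}

\subsection{Oscillations of harmonic functions}

We use the following consequence of Theorem~2 of Ref.~\cite{BBLM}. If $Z$ is a function of independent variables and $Z^{(z)}$ is its value after resampling variable $z$, then
\begin{equation}\label{eq:ES}
\|Z-\E Z\|_m\le C\sqrt m\,\Big\|\Big(\sum_z(Z-Z^{(z)})^2\Big)^{1/2}\Big\|_m,\qquad m\ge2 .
\end{equation}
Our variables are the clusters. For $m\le\Lambda^4$, we may restrict the right side to the event that all counts are at most $\Lambda^6$ and that the pattern, its independent copy, and all single-cluster resamplings are regular.

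For $Z=\mu(B(z,R))$, Lemma~\ref{lem:geom} gives $\E Z\le CR^2$ and bounds the right side of Eq.~\eqref{eq:ES} by $\tilde O(R)$. Take $m=\Lambda^4$ and $R=R_0$, a sufficiently large power of $\Lambda$. Markov's inequality and a covering argument show that, with probability at least $1-e^{-\Lambda^4/2}$, the pattern is regular and
\begin{equation}\label{eq:good}
\mu(B(x,R))\le CR^2\qquad\text{for all $x$ and all }R\ge R_0 .
\end{equation}
We call such a pattern \emph{good}. Below, the disks $B_R$ have a common, arbitrary center.

\begin{lemma}\label{lem:holder}
For a good pattern and $R\ge R_0$,
\begin{equation}\label{eq:cacc}
\|h\|_{B_{R/2}}\le C\osc_{B_R}h,\qquad \osc_{B_R}h\le C\|h\|_{B_{5R}\setminus B_R},
\end{equation}
provided that $h$ is harmonic in $B_R$ and $B_{5R}$, respectively. There is a constant $\alpha>0$ such that functions harmonic in $B_R$ satisfy
\begin{equation}\label{eq:holder}
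\osc_{B_\varrho}h+\|h\|_{B_{\varrho/2}}\le C(\varrho/R)^\alpha\osc_{B_R}h,\qquad R_0\le\varrho\le R .
\end{equation}
\end{lemma}

\begin{proof}
For the first inequality, test against $\zeta^2(h-\min_{B_R}h)$, where $\zeta$ is a cutoff with slope $O(1/R)$, and use Eq.~\eqref{eq:good}.

For the second, take the concentric lattice squares with half-sides between $2R$ and $3R$, and replace their bonds by the paths $\mathcal P_b$. By the Cauchy--Schwarz inequality, the variations of $h$ along these closed walks sum to at most $\mu(B_{5R})^{1/2}\|h\|_{B_{5R}\setminus B_R}$. One walk thus has variation at most $C\|h\|_{B_{5R}\setminus B_R}$. By planarity, it separates $B_R$ from the exterior of $B_{5R}$, so the maximum principle applies. For a Delaunay-centroidal network, use the Voronoi drawing of the same graph, which moves points by at most $r$.

Together, the two inequalities give $\|h\|^2_{B_{R/2}}\le\frac{C}{C+1}\|h\|^2_{B_{5R}}$. Iteration proves Eq.~\eqref{eq:holder}.
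\end{proof}

\subsection{Comparing networks with different nodes}

Let $\omega$ be the convolution of $1_{\square_0}$ with a smooth radial probability density on the unit disk. Its lattice translates sum to $1$, and its convolution with any $\mathbb Z^2$-periodic measure is constant. We smooth a function on $G$ by setting $\bar h(x)=\sum_z\omega(x-z)h(p_z)$. Lemma~\ref{lem:geom} gives
\begin{equation}\label{eq:smooth}
|\nabla\bar h|\lesssim[h],\qquad |h-\bar h|\lesssim[h]\ \text{ on }G .
\end{equation}

Suppose that regular patterns $\eta$ and $\tilde\eta$ differ by a set $Y$ of $\tilde O(1)$ points. Let $\zeta$ be the function of the distance to $Y$ that falls linearly from $1$ at distance $2r$ to $0$ at distance $3r$. The formula $Th=(1-\zeta)h+\zeta\bar h$ transfers a function from either network to the other, and $[Th]\lesssim[h]$. This bound uses only total lengths, so arbitrarily short edges are harmless. Define
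\begin{equation}
b_Y(\tilde h,h)=\tilde\cE(\tilde h,Th)-\cE(T\tilde h,h).
\end{equation}
The integrands cancel where $\zeta=0$. Thus $b_Y$ depends only on the networks and functions near $Y$, and $b_Y(\tilde h,h)\lesssim\sum_{y\in Y}[\tilde h](y)[h](y)$. Harmonicity gives, for periodic $h$ and $\tilde h$,
\begin{equation}\label{eq:b}
F(\tilde\eta)-F(\eta)=b_Y(\tilde u,u),\qquad
\cE(T\tilde u-u,h)=-b_Y(\tilde u,h),\qquad
\tilde\cE(\tilde h,Tu-\tilde u)=b_Y(\tilde h,u).
\end{equation}

\subsection{Potentials and currents}

Let $J_i$ be the vector measure with density $u_i'$ times the unit tangent along the wires. It is divergence-free. Therefore $J_i=\mathbf j_i+\nabla^\perp\Psi_i$, where $\Psi_i$ is periodic with mean $0$ and the constant vector $\mathbf j_i$ has entries $\cE(u_i,u_k)/L^2$.

\begin{lemma}\label{lem:corr}
For admissible patterns, $c\le\sigma_L\le C$. With overwhelming probability, the pattern is good and, after we add suitable constants to the $u_i$,
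\begin{equation}\label{eq:corr}
|u_i-x_i|+[u_i]\lesssim1,\qquad \max_z\int_{\square_z}|\Psi_i|\lesssim1,\qquad |\mathbf j_i-\sigma_L\mathbf e_i|\lesssim L^{-1}.
\end{equation}
\end{lemma}

\begin{proof}
The trial function $x_1$ shows that $F\le\mu(G)$. The potential $u$ increases by $L$ along each of the $L$ lattice rows, so $L^2\le\mu(G)^{1/2}F^{1/2}$. This proves the bounds on $\sigma_L$.

Let $m=\Lambda^2$ and $M=\sup_x\|u\|_{B(x,1)}$. Consider $Z=\int g\cdot\nabla\bar u$ or $Z=\int g\cdot dJ_1$ for a deterministic smooth field $g$. In either case, $Z=\lambda(u)$ for a linear functional with $\lambda(h)\lesssim\|g\|_*\|h\|$. Represent it on periodic functions as $\lambda=\cE(\cdot,h_\lambda)$.

Resample one cluster, and let $Y$ consist of its old and new points. The last identity in Eq.~\eqref{eq:b} gives $[\tilde u]\lesssim M$. The middle identity then gives
\[
\tilde Z-Z=\tilde\lambda(\tilde u)-\lambda(T\tilde u)-b_Y(\tilde u,h_\lambda)
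\lesssim M\sum_{y\in Y}\Big(\sup_{\text{near }y}|g|+[h_\lambda](y)\Big).
\]
Each unit square contains $\tilde O(1)$ points from all of the sets $Y$ together. Hence Eq.~\eqref{eq:ES} yields
\begin{equation}\label{eq:conc}
\|Z-\E Z\|_m\lesssim\|g\|_*(1+\|M\|_m).
\end{equation}

Let $\Gamma$ be the mean-zero Green function of $-\Delta$ on the torus. It satisfies $\Gamma(x)=\frac1{2\pi}\ln(L/|x|)+O(1)$ and $|\nabla^k\Gamma(x)|\le C|x|^{-k}$ for $k=1,2$. Take $g=\omega*\nabla\Gamma(\cdot-z)$, so that $\|g\|_*\lesssim1$. Then $\int g\cdot\nabla\bar u$ is $\omega*(\bar u-x_1)(z)$ minus its spatial mean. Its expectation vanishes because $\omega*\E\nabla\bar u$ is constant. Maximizing over sites costs only a factor $L^{2/m}\le C$. By Eq.~\eqref{eq:smooth},
\[
\|\osc(u-x_1)\|_m\lesssim1+\|M\|_m .
\]
On the other hand, Eq.~\eqref{eq:holder} gives $M\le C(R_0/R)^\alpha[R+\osc(u-x_1)]$ for good patterns. Other patterns contribute negligibly to the $m$th moment. Choose $R$ to be a sufficiently large power of $\Lambda$ and absorb the term in $\|M\|_m$. We obtain $\|M\|_m\lesssim1$.

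Next, $\int g^\perp\cdot dJ_1=\omega*\Psi_1(z)$ also has expectation $0$. Equation~\eqref{eq:conc} bounds it, and the $L^1$ Poincar\'e inequality gives $\int_{\square_z}|\Psi_1-\omega*\Psi_1(z)|\lesssim1+M$. Finally, $g=\mathbf e_k/L^2$ has $\|g\|_*=1/L$ and controls $\mathbf j_1$. Markov's inequality proves Eq.~\eqref{eq:corr} for $i=1$, and the case $i=2$ is identical.
\end{proof}

We call a good pattern that satisfies Eq.~\eqref{eq:corr} \emph{homogenized}. For such a pattern, a smooth periodic $\varphi$, and any $h$ with periodic derivative,
\begin{equation}\label{eq:divcurl}
\int_G\varphi\,u_i'h'-\sigma_L\int\varphi\,\partial_i\bar h\ \lesssim\ \sum_z\sup_{\square_z}\big(|\nabla\varphi|+|\varphi|/L\big)\,[h](z).
\end{equation}
To see this, use harmonicity to write the first integral as $\int\varphi\nabla\bar h\cdot dJ_i-\int_G\varphi'u_i'(h-\bar h)$. Substitute the decomposition of $J_i$, and note that $\int\varphi\nabla\bar h\cdot\nabla^\perp\Psi_i=-\int\Psi_i\nabla^\perp\varphi\cdot\nabla\bar h$. Equations~\eqref{eq:smooth} and~\eqref{eq:corr} bound all errors. Only values of $h$ near the support of $\varphi$ enter.

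For $10a\le L\le\tilde L\le2L$, couple the patterns on the two tori to agree in $B(0,L/4)$. Let $\varphi$ be a bump function of scale $L$ supported in $B(0,L/8)$. Applying Eq.~\eqref{eq:divcurl} in both orders and integrating by parts gives
\[
\int_G\varphi\,u'\tilde u'=\sigma_L\int\varphi+\tilde O(L)=\sigma_{\tilde L}\int\varphi+\tilde O(L).
\]
Summing over dyadic scales shows that $\sigma=\lim_L\sigma_L$ exists and that
\begin{equation}\label{eq:rate}
\sigma_L-\sigma\lesssim L^{-1},\qquad L\ge10a .
\end{equation}

\section{Response of networks to point insertions}\label{sec:Insert}

\subsection{Patched patterns}

Let $\eta^0,\eta^1$ be homogenized patterns whose values of $\sigma_L$ are $\sigma^0$ and $\sigma^1=\sigma^0+\delta$, with $|\delta|\le L^{-1/20}$. A regular pattern is \emph{patched} if it equals $\eta^1$ in $Q$ and $\eta^0$ outside $Q$, apart from at most $\Lambda^7$ inserted or deleted points. Its \emph{seam} $\mathcal S$ is the region near these points or near $\partial Q$. Because $|\mathcal S\cap B_R|\lesssim R$ for $R\le L$, a patched pattern is good after we enlarge $C$ and $R_0$.

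Choose smooth cutoffs $\zeta^0,\zeta^1$ with bounded slopes, supported outside and inside $Q$, respectively. We require that they vanish within $10r$ of $\partial Q$ and of the exceptional points, and that they sum to $1$ off $\mathcal S$. For a smooth $f$ with periodic gradient, define
\begin{equation}
\hat f=f+\sum_{j=0,1}\sum_{i=1,2}\zeta^j\,(u_i^j-x_i)\,\partial_if .
\end{equation}
Then $\hat f'=\sum_{i,j}\zeta^j\partial_if\,(u_i^j)'+\tilde O(|\nabla^2f|+1_{\mathcal S}|\nabla f|)$. Equation~\eqref{eq:divcurl} with $\varphi=\zeta^j\partial_if$ gives
\begin{equation}\label{eq:two}
\cE(\hat f,h)-\int(\sigma^0+\delta1_Q)\nabla f\cdot\nabla\bar h
\ \lesssim\ \big(\|\nabla^2f\|_*+\|1_{\mathcal S}\nabla f\|_*+L^{-1}\|\nabla f\|_*\big)\|h\| .
\end{equation}
Only the energy of $h$ near the support of $\nabla f$ is needed. For a single homogenized pattern, we can take $\zeta^0=1$, $\zeta^1=0$, $\delta=0$, and $\mathcal S=\emptyset$.

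Let $\gamma_{xy}=(1+|x-y|)^{-2}$, with distances measured on the torus.

\begin{lemma}\label{lem:dipole}
For a patched pattern, $[u]\preceq1$. If a periodic $w$ satisfies $|\cE(w,h)|\le[h](y)$ for all periodic $h$, then $[w](x)\preceq\gamma_{xy}$.
\end{lemma}

\begin{proof}
Fix $\kappa>0$. We claim that there is a $\theta\in(0,1/8)$ such that, for large $L$, functions harmonic in $B_R$ satisfy
\[
\osc_{B_{\theta R}}h\le\theta^{1-\kappa}\osc_{B_R}h,\qquad R_1\le R\le L/2,
\]
where $R_1$ is a sufficiently large power of $\Lambda$. For a given $\theta$, consider counterexamples with $L\to\infty$, normalized to have range $[0,1]$ in $B_R$. Rescale $B_R$ to the unit disk. By Eq.~\eqref{eq:holder}, along a subsequence $h$ and $\bar h$ converge uniformly on $B_{1/4}$ to the same continuous function $h_\infty$.

Apply Eq.~\eqref{eq:two} to a rescaled test function $f$ supported in $B_{R/4}$. We have $\cE(\hat f,h)=0$ and $\|h\|_{B_{R/2}}\le C$. Hence $\int\bar h\,\Delta f=\tilde O(R^{-1/2}+|\delta|)\to0$. Thus $h_\infty$ is a classical harmonic function with values in $[0,1]$, so its oscillation on $B_\theta$ is at most $C\theta$. This is a contradiction when $C\theta<\theta^{1-\kappa}$.

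Iterating the claim and using Eq.~\eqref{eq:cacc} gives
\begin{equation}\label{eq:lip}
[h](x)\preceq R^{-1}\|h\|_{B(x,R)}
\end{equation}
for $h$ harmonic in $B(x,R)$ and $\Lambda^C\le R\le L/2$. Since $\|u\|\le CL$, we obtain $[u]\preceq1$.

For the second assertion, $\|w\|\le1$ settles the case in which $x$ is near $y$. Otherwise, let $R=|x-y|/3$ and $B=B(x,R)$. Let the periodic function $h$ represent the functional $\varphi\mapsto\int_{G\cap B}w'\varphi'$. Then $\|h\|\le\|w\|_B$, and $h$ is harmonic in $B(y,R)$. By Eq.~\eqref{eq:lip},
\[
\|w\|_B^2=\cE(w,h)\le[h](y)\preceq R^{-1}\|w\|_B .
\]
The function $w$ is harmonic in $B$, so a second use of Eq.~\eqref{eq:lip} gives $[w](x)\preceq R^{-2}$.
\end{proof}

\subsection{Inserting two or three points}

Write $D_xF(\eta)=F(\eta\cup\{x\})-F(\eta)$.

\begin{lemma}\label{lem:diff}
If all patterns that arise by adding a subset of $\{x,y,z\}$ to $\eta$ are patched, then
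\begin{equation}
D_xD_yF\preceq\gamma_{xy},\qquad
D_xD_yD_zF\preceq\gamma_{xy}\gamma_{xz}+\gamma_{xy}\gamma_{yz}+\gamma_{xz}\gamma_{yz}.
\end{equation}
\end{lemma}

\begin{proof}
Superscripts indicate added points. We have $D_xF=b_x(u^x,u)\preceq1$, which suffices if the relevant points are all near each other. Otherwise, by symmetry, assume that $x$ is far from the others. Adding them then leaves the form $b_x$ unchanged.

Away from $y$, the difference $D_yu$ equals $Tu^y-u$. Equation~\eqref{eq:b} and Lemma~\ref{lem:dipole} give $[D_yu](x)\preceq\gamma_{xy}$, whether or not $x$ and $z$ are present. We also claim that
\[
[D_yD_zu](x)\preceq\gamma_{yz}(\gamma_{xy}+\gamma_{xz}).
\]
This follows from the preceding bound if $y$ is near $z$. If not, then $b_{\{y,z\}}=b_y+b_z$, and $w=Tu^{yz}-Tu^y-Tu^z+u$ satisfies
\[
\cE(w,h)=-b_y(u^{yz}-u^y,h)-b_z(u^{yz}-u^z,h).
\]
The two terms are $\preceq\gamma_{yz}[h](y)$ and $\preceq\gamma_{yz}[h](z)$. Applying Lemma~\ref{lem:dipole} to each proves the claim. The product rule for differences of the bilinear expression $b_x(u^x,u)$ now gives both estimates.
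\end{proof}

For independent uniform points $x,y,z$ in $Q$, the two bounds in Lemma~\ref{lem:diff} have means $\tilde O(a^{-2})$ and $\tilde O(a^{-4})$.

\subsection{Increasing the density in a square}

The next lemma is a network version of the classical weak-contrast formula for an inclusion in a conductor.

\begin{lemma}\label{lem:incl}
Let $L=a^3$ and $|\delta|\le Ca^{-1/4}$. If $\eta$ is patched with no exceptional points, then
\begin{equation}
F(\eta)-F(\eta^0)=a^2\Big(\delta-\frac{\delta^2}{2\sigma^0}\Big)+\tilde O(a^{5/4}).
\end{equation}
\end{lemma}

\begin{proof}
Let $U=\widehat{x_1}$ and $w=u-U$. Since $w$ is periodic, $F(\eta)=\|U\|^2-\|w\|^2$. Off the seam, $U$ equals $u^1$ in $Q$ and $u^0$ outside $Q$. The seam has area $\tilde O(a)$. Equation~\eqref{eq:divcurl}, with $\varphi=\zeta^1$ and $h=u^j$, gives $\|u^j\|_Q^2=\sigma^ja^2+\tilde O(a)$. Therefore
\[
\|U\|^2-F(\eta^0)=\delta a^2+\tilde O(a).
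\]

Let $\chi=\omega*1_Q$, and let the periodic function $f$ solve $\Delta f=\partial_1\chi$. The bounds on $\Gamma$ give $|\nabla f|\lesssim1$. For $k=1,2,3$, Parseval's identity gives $\|\nabla^{k+1}f\|_{L^2}\le\|\nabla^k\chi\|_{L^2}\le Ca^{1/2}$. Sobolev embedding on unit squares then gives $\|\nabla^2f\|_*\le Ca^{1/2}$. Because $\chi$ is symmetric under exchange of the coordinates, Parseval's identity also gives
\begin{equation}\label{eq:half}
\int\chi\,\partial_1f=\frac12\Big(\int\chi^2-\frac{a^4}{L^2}\Big)=\frac{a^2}2+O(a).
\end{equation}

Apply Eq.~\eqref{eq:two} to $x_1$ and to $f$. For periodic $h$,
\begin{align*}
\cE(w,h)=-\cE(U,h)&=-\delta\int_Q\partial_1\bar h+\tilde O(a^{1/2}\|h\|),\\
\cE(\hat f,h)&=\sigma^0\int_Q\partial_1\bar h+\tilde O(a^{3/4}\|h\|).
\end{align*}
It follows that $\|w+\delta\hat f/\sigma^0\|\lesssim a^{1/2}$ and $\|\hat f\|\lesssim a$. For $h=\hat f$, we have $|\bar h-f|\lesssim1$, so $\int_Q\partial_1\bar h=a^2/2+\tilde O(a)$ by Eq.~\eqref{eq:half}. Hence $\|\hat f\|^2=\sigma^0a^2/2+\tilde O(a^{7/4})$, and $\|w\|^2=\delta^2a^2/(2\sigma^0)+\tilde O(a^{5/4})$.
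\end{proof}

\section{Derivation of the transport laws}\label{sec:Proofs}

\subsection{The conductivity ratio}\label{sec:ratio}

We first prove Eq.~\eqref{eq:main}. Let $\sP$ be the limiting conductivity for the unit-intensity Poisson process. Let $a$ be an integer with $L^{1/3}\le a\le L$, and write $\sigma_L(t,s)$ for the conductivity associated with $\nu_{t,s}$.

\emph{Step 1: interpolation.} Let $g(k)$ be the mean of $F$ when the count at the origin is replaced by $k+\Poi(s)$. Differentiating the product distribution and using translation invariance gives
\[
\partial_t\sigma_L(t,s)=\sum_k\big[\nu(k)-e^{-1}/k!\big]\,g(k).
\]
The $j$th forward difference $g_j(k)$ is the mean of $D_{y_1}\cdots D_{y_j}F$ for independent uniform points in $Q$. For $k\le\Lambda^2$ and $j\le3$, the inserted points have bounded intensity, so Eq.~\eqref{eq:reg} still holds. With overwhelming probability, the patterns involved are therefore patched, with $\eta^0=\eta^1$. Lemma~\ref{lem:diff} gives $g_2(k)\preceq a^{-2}$ and $g_3(k)\preceq a^{-4}$. Counts above $\Lambda^2$ contribute negligibly.

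Expand $g$ to second order by Newton's formula. The two count distributions have the same mean, and their means of $\binom k2$ are $v/2$ and $1/2$. Thus
\begin{equation}\label{eq:interp}
\partial_t\sigma_L(t,s)-\frac{v-1}2\,g_2(0)\preceq a^{-4},\qquad
\sigma_L(t,s)-\sigma_L(0,s)\preceq a^{-2}.
\end{equation}
The choice $a=L$ and $v=s=0$ shows that both versions of the PoPPI networks have limiting conductivity $\sP$.

\emph{Step 2: scaling.} From now on, let $L=a^3$. At $t=0$, the pattern is Poisson with intensity $1+s$. Contracting all lengths by a factor multiplies every conductance by that factor. Its limiting conductivity is therefore $\sP\sqrt{1+s}$. We use this only for the dense set of $s$ with rational $\sqrt{1+s}$, for which both tori can have integer sides. Equations~\eqref{eq:rate} and~\eqref{eq:interp} give
\begin{equation}\label{eq:scale}
\sigma_L(t,s)-\sP\sqrt{1+s}\preceq a^{-2}.
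\end{equation}

\emph{Step 3: the second difference.} Let $\eta^0$ have count distribution $\nu_{t,0}$, and let $\Pi_s$ be an independent Poisson process of intensity $s\le a^{-1/4}$. Define
\[
\Phi(s)=\E F\big(\eta^0\cup(\Pi_s\cap Q)\big).
\]
Differentiating the Poisson weights shows that $\Phi^{(j)}(s)$ is $a^{2j}$ times the mean of $D_{y_1}\cdots D_{y_j}F$ at this pattern. With overwhelming probability, the pattern is patched from $\eta^0$ and $\eta^1=\eta^0\cup\Pi_s$. Indeed, Eq.~\eqref{eq:scale} gives $|\delta|\le Ca^{-1/4}\le L^{-1/20}$. Lemma~\ref{lem:diff} gives $\Phi'''(s)\preceq a^2$, and Lemma~\ref{lem:incl} gives
\[
\Phi(s)-\Phi(0)-\sP a^2\Big(\frac s2-\frac{s^2}8-\frac{s^2}8\Big)\preceq a^{5/4}.
\]
One term $s^2/8$ comes from $\sqrt{1+s}$, and the other comes from $\delta^2/(2\sigma^0)$. Both estimates extend by continuity to all $s\in[0,a^{-1/4}]$.

By Taylor's theorem, the polynomials $s\Phi'(0)+s^2\Phi''(0)/2$ and $\sP a^2(s/2-s^2/4)$ differ by $\preceq a^{5/4}$ on this interval. Their leading coefficients thus differ by $\preceq a^{7/4}$. At $s=0$, we also have $\Phi''(0)=a^4\E g_2(K_0)$ and $\E g_2(K_0)-g_2(0)\preceq a^{-4}$. Consequently,
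\begin{equation}
g_2(0)+\frac{\sP}{2a^2}\preceq a^{-9/4},
\end{equation}
uniformly in $t$. Substitute this into Eq.~\eqref{eq:interp}, integrate over $t$, and use Eq.~\eqref{eq:rate}. This proves Eq.~\eqref{eq:main}. The rest of Theorem~\ref{thm:TER} follows from Theorem~\ref{thm:limit}. \hfill$\blacksquare$

\subsection{Convergence of the normalized TER}

We now prove Theorem~\ref{thm:limit}. With overwhelming probability, the pattern is homogenized and $cL^2\le n\le CL^2$. Let $\omega_\varrho=\varrho^{-2}\omega(\cdot/\varrho)$, and define
\[
A_p(h)=\omega_\varrho*\bar h(p),\qquad f_p=\sigma_L^{-1}\,\omega_\varrho*\Gamma(\cdot-p).
\]
Both $|\nabla f_p|$ and $\|\nabla^2f_p\|_*$ are $O(1/\varrho)$. Hence $\hat f_p$ and its smoothing differ from $f_p$ by $\tilde O(1/\varrho)$, and Eq.~\eqref{eq:two} gives
\begin{equation}\label{eq:green}
\cE(\hat f_p,h)=A_p(h)-L^{-2}\int\bar h+\tilde O(\|h\|/\varrho).
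\end{equation}
The implicit factors do not depend on $\varrho$. Fix $\varrho$ to be a power of $\Lambda$ large enough to dominate them.

Subtract Eq.~\eqref{eq:green} for two nodes. The dual norm of $A_p-A_q$ is then $\|\hat f_p-\hat f_q\|+O(1)$. Testing with $h=\hat f_p-\hat f_q$ and using the logarithmic form of $\Gamma$ evaluates it as
\[
\Big[\frac{\ln(1+|p-q|/\varrho)}{\pi\sigma_L}\Big]^{1/2}+O(1).
\]
The fraction of pairs with $|p-q|\le L/\varrho$ is $\tilde O(\varrho^{-2})\le1/\Lambda$. The root mean square of these dual norms is therefore $(\Lambda/\pi\sigma_L)^{1/2}+O(1)$.

Let $e_p$ be the dual norm of $h\mapsto h(p)-A_p(h)$. The value $A_p(h)$ is a convex combination of the $h(p_z)$ with $|z-p|\le C\varrho$, and its weights are $O(\varrho^{-2})$. Thus $e_p^2\le C\varrho^{-2}\sum_{|z-p|\le C\varrho}R_{p\,p_z}$, and Eq.~\eqref{eq:route} gives $\E\sum_pe_p^2\le CL^2\ln\varrho$. By the triangle inequality,
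\[
\Big\|\big(2\mathcal R_{\mathrm{tot}}/n^2\big)^{1/2}-\big(\Lambda/\pi\sigma_L\big)^{1/2}\Big\|_2\le C\sqrt{\ln\Lambda}.
\]
Since $\ln n=2\Lambda+O(1)$, Theorem~\ref{thm:limit} follows from the Cauchy--Schwarz inequality and Eqs.~\eqref{eq:rate} and~\eqref{eq:interp}. \hfill$\blacksquare$

\subsection{Mixing in Gabriel, Delaunay, and Delaunay-centroidal networks}

\emph{Step 1: node strengths.} In these networks, every edge has length $|x-y|$ or $|x-y|/3$ for two nearby points of the pattern. Pair correlations are bounded, so the reciprocal of the smallest distance between points in $B(z,Ck)$ has a moment of order $7/4$ that is $O(k^2)$. Let $W_z$ be the total strength of the nodes in $\square_z$. Lemma~\ref{lem:geom} and H\"older's inequality give $\E W_z^{3/2}\le C$. Irregular patterns remain negligible because $\|W\|_{7/4}\le L^C$. Also $\beta_L\ge c$, because there are at least $cL^2$ edges with total length $O(L^2)$. By locality, $\beta_L$ converges at least as fast as in Eq.~\eqref{eq:rate}.

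For regular patterns, $D_{y_1}\cdots D_{y_j}W$ vanishes unless all inserted points are near each other. In that case, it is $\lesssim\sum|x-y|^{-1}$, summed over nearby pairs of points, including the inserted ones. The singularity is integrable, so for $j=2,3$ the mean absolute difference is $\tilde O(a^{-2(j-1)})$.

We can therefore repeat Sec.~\ref{sec:ratio} with $W$ in place of $F$. Scaling now gives $\bP(1+s)^{3/2}$. In place of Lemma~\ref{lem:incl}, locality gives $\Phi(s)-\Phi(0)=a^2[\beta_L(t,s)-\beta_L(t,0)]+\tilde O(a)$. Thus $g_2(0)-3\bP/(4a^2)\preceq a^{-9/4}$, and
\begin{equation}
\frac{\beta}{\bP}=1-\frac{3(1-v)}{8a^2}+O(a^{-9/4+\kappa}).
\end{equation}
Division by Eq.~\eqref{eq:main} gives Eq.~\eqref{eq:mix}. It remains to prove convergence of the mixing time.

\emph{Step 2: equidistribution and aperiodicity.} The moment bound shows that $L^{-2}\sum_zW_z^{3/2}$ is bounded in probability and that $\max_zW_z\le L^{3/2}$ with probability tending to $1$. Truncate $W_z$ at $L^{1/2}$, which changes its mean by $O(L^{-1/4})$, and apply Eq.~\eqref{eq:ES} to weighted sums. Their fluctuations are $\tilde O(L^{3/2})$. Hence, in probability, $W/L^2\to\beta$ and the rescaled measure $\boldsymbol\pi$ converges weakly to the uniform measure.

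With probability bounded below, $\square_z$ contains a $3$-cycle. It suffices that its only points approximate a small equilateral triangle, together with its center in the Delaunay-centroidal case. The concentration argument for Eq.~\eqref{eq:good} shows that, with overwhelming probability, there is a $3$-cycle near every site. It is now enough to treat a deterministic sequence of homogenized patterns with all of these properties.

Every node lies on a closed walk of odd length $\tilde O(1)$. Along this walk, $2h(p)$ is an alternating sum of terms $h(q)+h(q')$. Summing over sites gives
\[
W\sum_p\pi_ph(p)^2\lesssim L^{3/2}\sum_{e=qq'}\frac{[h(q)+h(q')]^2}{\ell_e}.
\]
Thus every eigenvalue of $\mathbf P$ exceeds $-1+L^{-3/2}\Lambda^{-C}$.

\emph{Step 3: the Green kernel.} Represent operators by their kernels with respect to $\boldsymbol\pi$, and use the submultiplicative norm $\mathcal N(\mathcal K)=\max_p\|\mathcal K(p,\cdot)\|_{L^2(\boldsymbol\pi)}$. Let $\mathcal K$ equal $\sigma[W(\mathbf I-\mathbf P)]^{-1}$ on mean-zero functions and $0$ on constants. If $\cE(V_p,h)=h(p)-L^{-2}\int\bar h$ for all periodic $h$, then the kernel of $\mathcal K$ is $\sigma V_p(q)$, centered in both variables.

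By Eq.~\eqref{eq:green}, $V_p-\hat f_p=w_1+w_2$, where $\|w_1\|\lesssim1/\varrho$ and $w_2$ represents $h(p)-A_p(h)$. Equation~\eqref{eq:route} gives $\osc w_1\to0$ and $\osc w_2\lesssim1$. By Lemma~\ref{lem:dipole}, the oscillation of $w_2$ outside $B(p,L^{1/10})$ is $\preceq L^{-1/10}$. This disk has stationary probability $O(L^{-3/10})$. Up to additive constants, $V_p-f_p$ therefore tends to $0$ in $L^2(\boldsymbol\pi)$, uniformly in $p$.

On the unit torus, $\Gamma$ has Fourier coefficients $\xi_k=(4\pi^2|k|^2)^{-1}$ for $k\ne0$. Its Fourier series converges in $L^6$ by the Hausdorff--Young inequality. Let $\mathcal K_j$ have the partial sum over $|k|\le j$ as its kernel. H\"older's inequality, the bound on $L^{-2}\sum_zW_z^{3/2}$, and equidistribution give
\begin{equation}\label{eq:kernel}
\lim_{j\to\infty}\limsup_{L\to\infty}\mathcal N(\mathcal K-\mathcal K_j)=0 .
\end{equation}

\emph{Step 4: the heat kernel.} Let $t=\lfloor T\beta L^2/\sigma\rfloor$ with $T>0$. An eigenvalue $\lambda\ne1$ of $\mathbf P$ corresponds to the eigenvalue $\xi=\sigma/[W(1-\lambda)]$ of $\mathcal K$. We have $(\lambda^t-e^{-T/\xi})/\xi\to0$ uniformly, where Step~2 handles negative $\lambda$.

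Choose a polynomial $\psi$ that approximates $e^{-T/\xi}/\xi$ within $\kappa$ on an interval $[0,C]$ containing the spectra and all $\xi_k$. With $\mathbf E$ the projection onto constants,
\[
\mathcal N\big(\mathbf P^t-\mathbf E-\mathcal K\psi(\mathcal K)\big)\le C\kappa+o(1).
\]
Equation~\eqref{eq:kernel} lets us replace $\mathcal K$ by $\mathcal K_j$. By equidistribution, the kernel of $\mathcal K_j\psi(\mathcal K_j)$ converges uniformly to the trigonometric polynomial with coefficients $\xi_k\psi(\xi_k)$. For large $j$, that polynomial is within $C\kappa$ of $H_T-1$ in $L^2$. Letting $L\to\infty$, $j\to\infty$, and $\kappa\to0$ in this order gives
\[
\max_p\|\mathbf P^t(p,\cdot)-\boldsymbol\pi\|_{\mathrm{TV}}\longrightarrow\frac12\int|H_T-1| .
\]
The left side is nonincreasing in $t$, so Theorem~\ref{thm:mix}(a) follows. \hfill$\blacksquare$

\subsection{Mixing in Voronoi networks}

Fix a large $L$. With positive probability, there is no empty disk of radius $L/10$, and the only points in $\square_0$ are four points close to the corners of a small square. Their Voronoi diagram has a central edge, of length $\ell$, whose four adjoining edges have lengths at least $c$. The length $\ell$ is at most a constant times the distance from the fourth point to the circle through the other three. Such an edge with $\ell\le x$ therefore occurs with probability at least $c_Lx$ for small $x$.

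Start the walk at an endpoint of this edge. With probability at least $1-C\ell t$, it alternates between the endpoints for $t$ steps. No node has stationary probability above $1/2$, so the total-variation distance at time $t$ is at least $1/2-C\ell t$. Hence $\tau_{\mathrm{mix}}(\epsilon)\ge(1/2-\epsilon)/(C\ell)$. Its tail probability is bounded below by a multiple of $1/t$, which proves Theorem~\ref{thm:mix}(b). \hfill$\blacksquare$

\section{Conclusions and discussion}\label{sec:Conc}

We proved that large networks from strongly disordered URLs have a smaller mean TER than their Poisson counterparts for all four network-generation methods. The conductivity depends on the method, but the leading relative gain $1/(4a^2)$ does not. Half of this gain comes from the square-root dependence of conductivity on density. The other half comes from the distortion of the current around a density fluctuation. Smaller node strengths contribute a further $3/(8a^2)$ to the reduction in mixing time.

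Our results sharpen the picture in Ref.~\cite{Raj} in three ways. First, the larger TER of Delaunay HuPPI networks does not persist for large networks and large integer $a$. Second, sample means of Voronoi mixing times diverge as the ensemble grows, so quantiles are a more suitable basis for comparison. Third, hyperuniformity is the endpoint of a continuous effect. At fixed $a$, the leading gain is largest for $v=0$. However, for large $a$, a nonhyperuniform pattern with $v=1/2$ outperforms the URL with disorder strength $2a$.

Theorem~\ref{thm:limit} covers every disorder strength, but our comparisons require an integer $a$ above a threshold that we have not made explicit. In particular, we have not proved the orderings that were observed for $a\le2$. Determining them for all $a$, and finding the typical mixing time of large Voronoi networks, are natural next problems.

\end{document}
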